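\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath}

\newcommand{\zir}{z_{\rm IR}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Holographic Energy Correlators for Soft Walls at Finite and Infinite Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine the energy correlators of a scalar source in a general soft-wall geometry at leading order in $1/N$. Earlier shockwave calculations in these backgrounds gave a two-point function for a high-energy source at rest, using a conformal map that the wall does not respect. We avoid the map and obtain all $n$-point light-ray correlators on a null plane, at any source energy. The earlier formula is the special case of a high-energy measurement at finite light-front time. For calorimeters at infinity we find all $n$-point correlators in closed form. They depend on the warp factor only through an infrared exponent $a$, and interpolate between the Hofman--Maldacena distribution at $a=1$ and a single particle at $a=\infty$. For a high-energy source we also solve for calorimeters at finite radius. Their collinear region determines the entire warp factor, and the energy there falls off at a rate equal to the spin-2 mass gap. For a gapped continuum we obtain an elementary two-point correlator which develops a collinear peak as the radius grows.
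}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

A central question about confinement is how a strongly coupled theory turns a local excitation into the energy that reaches a detector. Holography~\cite{Maldacena} makes this question calculable. A 4D theory with an infrared (IR) scale is modeled by a 5D metric
\begin{equation}\label{eq:metric}
 ds^2=e^{-2A(z)}\left(dx^\mu dx_\mu-dz^2\right),
\end{equation}
which is anti-de Sitter (AdS) at small $z$. At large $z$ the space is cut off, either abruptly by a brane~\cite{Erlich} or gradually by the growth of the warp factor $A$. The second option, a soft wall, can produce linear Regge trajectories, a gapped continuum or a gapless one~\cite{Karch,Cabrer}.

The natural observables are energy correlators, the correlation functions of the energy recorded by distant calorimeters~\cite{Basham}. They display the confinement transition in collider data~\cite{Komiske}. Hofman and Maldacena computed them for a conformal field theory (CFT) with a gravitational dual~\cite{HM}. They used a conformal transformation to move the calorimeters onto a null plane, where each one sources a gravitational shockwave.

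Cs\'aki and Ismail applied this method to a hard wall~\cite{CI}. Cs\'aki, Ferrante and Ismail~\cite{CFI} then showed that shockwaves are exact and linear for every warp factor, and gave a formula for the two-point correlator of a high-energy source at rest. They evaluated it for two soft walls and found numerically that it decays exponentially in the back-to-back region. The same formula has since been used for a running coupling~\cite{CIK}. Ricci and Sundrum~\cite{RS} instead used in-in Witten diagrams to study flows toward a CFT and the hard wall. They find that correlations between detectors require additional bulk interactions, and they report a disagreement with the shockwave results.

A general soft wall neither returns to AdS nor ends on a brane. If its spectrum is continuous, the dual theory has no conformal symmetry and no asymptotic particles to tell us what a calorimeter records. To our knowledge this has not been derived from the definition of the calorimeter, and we derive it here. We work in the same approximation as~\cite{CFI}, with classical two-derivative gravity and a free bulk scalar, so $N\to\infty$ is always taken first. We obtain three results.
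\begin{itemize}
\item For any source energy we find all $n$-point light-ray correlators on a null plane, Eq.~\eqref{eq:master}. The formula of~\cite{CFI} is a special case, but it does not describe calorimeters at infinity.
\item We find all $n$-point correlators of calorimeters at infinity, Eqs.~\eqref{eq:main} and~\eqref{eq:eps}, for any source momentum. This is our main result. It is a one-parameter generalization of the Hofman--Maldacena distribution, labeled by $a=\lim_{z\to\infty}zA'(z)$.
\item For a high-energy source we find the energy flow at any finite radius, Eq.~\eqref{eq:finiteR}. It determines $A(z)$ through an explicit inversion formula. We also derive the exponential decay rate, which was fitted in~\cite{CFI}, for a general warp factor.
\end{itemize}

In Section~\ref{sec:review} we express calorimeters in terms of light-ray operators without using conformal symmetry, and review the earlier formulas. Section~\ref{sec:general} treats a general warp factor. In Section~\ref{sec:examples} we work out a family of gapless walls and the two models of~\cite{CFI}. Section~\ref{sec:conclusions} discusses the limits of the calculation.

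\section{Holographic energy correlators}\label{sec:review}

A source $j$ of size $\ell$, centered at the origin and coupled to a scalar operator $\mathcal O$, prepares the state $|\Psi\rangle\propto\int d^4x\,j\,\mathcal O|0\rangle$. We write $d\nu(p)$ for the probability distribution of its total four-momentum. It is proportional to $|\tilde j(p)|^2$ times the spectral density of $\mathcal O$. The invariant mass is $m=\sqrt{p^2}$. Spatial Fourier transforms are taken with $e^{-i\vec k\cdot\vec x}$.

\subsection{Calorimeters and light rays}\label{sec:calorimeters}

A calorimeter at radius $R$ in the direction $\hat n$ measures the time-integrated energy flux,
\begin{equation}\label{eq:defE}
 \cE_R(\hat n)=R^2\,\hat n\cdot\vec S(R\hat n),\qquad S^i(\vec x)=\int dt\,T^{0i}(t,\vec x).
\end{equation}
The energy flow operator is $\cE=\lim_{R\to\infty}\cE_R$. Here $T^{\mu\nu}$ is the stress tensor of the outgoing radiation, which is conserved outside the source and vanishes outside its causal future.\footnote{Precisely, $T^{\mu\nu}$ acts through its retarded commutator with the source. Complete time integrals and complete null integrals of $T^{\mu\nu}$ of the kind used here annihilate the vacuum. On a null plane lying after the source, Eq.~\eqref{eq:defP} is therefore the ordinary operator acting on $|\Psi\rangle$.} We always take $\ell/R\to0$. We assume that the energy eventually leaves every bounded region, and that large-distance and high-energy limits may be taken inside the time integral. These are the usual assumptions behind an idealized calorimeter.

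Shockwaves compute a different operator. Given a unit vector $\hat e$, let $x^\pm=t\pm\hat e\cdot\vec x$ and define
\begin{equation}\label{eq:defP}
 \cP_{\hat e}(x^+,y^\perp)=\frac12\int dx^-\,T^{++}(x^+,x^-,y^\perp).
\end{equation}
This is the transverse density of $P^+=P^0+\hat e\cdot\vec P$ on a null plane. We drop the label $\hat e$ when the axis is fixed. In a CFT all energy moves at the speed of light, and $\cP$ at large $x^+$ is proportional to $\cE$. This fails when energy moves more slowly, so we need another relation between the two.

For $\vec k\perp\hat e$, integrate Eq.~\eqref{eq:defP} over $x^+$ and use $d^4x=\frac12dx^+dx^-d^2y$:
\begin{equation}
 \Pi_{\hat e}(\vec k)\equiv\int dx^+d^2y\,e^{-i\vec k\cdot\vec y}\,\cP_{\hat e}
 =\int d^4x\,e^{-i\vec k\cdot\vec x}\left(T^{00}+2\hat e^iT^{0i}+\hat e^i\hat e^jT^{ij}\right).
\end{equation}
The part odd in $\hat e$ gives the components of the flux transverse to $\vec k$. Energy conservation, $\nabla\cdot\vec S=P^0\delta^3(\vec x)$, gives the longitudinal component:
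\begin{equation}\label{eq:tomography}
 \hat e\cdot\vec S(\vec k)=\frac14\left[\Pi_{\hat e}(\vec k)-\Pi_{-\hat e}(\vec k)\right],\qquad i\vec k\cdot\vec S(\vec k)=P^0 .
\end{equation}
There is no term supported at $\vec k=0$, because the flux vanishes at infinity. Thus the light-ray operators for all axes determine the calorimeters. In particular, two outgoing conserved tensors with the same light-ray integrals give the same $\cE_R$.

\subsection{Energy correlators with a wall}\label{sec:earlier}

In AdS, a bulk quantum of momentum $p$ is an eigenstate of $\cE(\hat n)$ with eigenvalue~\cite{HM,RS}
\begin{equation}\label{eq:HM}
 \varepsilon_4(p,\hat n)=\frac{m^4}{4\pi\,(p^0-\vec p\cdot\hat n)^3}.
\end{equation}
The derivation in~\cite{HM} uses the conformal map $x^+\to-l^2/x^+$, where $l$ is an arbitrary length. Refs.~\cite{CI,CFI,CIK} keep this map in the presence of a wall, treat the wall scale $\zir$ as a spurion, and set $l=1$. For a source at rest with $m\zir\gg1$ they obtain
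\begin{equation}\label{eq:CFI}
 \langle\cE(0)\cE(r)\rangle\sim(1+r^2)^3f(r,z=1),\qquad r=\tan(\theta/2),
\end{equation}
where $f$ is the shockwave profile defined below.

Eq.~\eqref{eq:CFI} cannot be the correlator of the operators $\cE$ defined above. It depends on $\zir/l$, although $l$ is arbitrary. Moreover, the same steps give $(1+r^2)^3f(r,1)$ for the one-point function, whereas a scalar source at rest must radiate isotropically. We will see in Section~\ref{sec:finite} that Eq.~\eqref{eq:CFI} is the correct answer for a different measurement.

\section{Energy correlators for a general warp factor}\label{sec:general}

We take $A(z)$ to be smooth for $z>0$, with $e^A/z\to1$ and $zA'\to1$ at the boundary. We impose the null energy condition $A''+A'^2\geq0$, which holds whenever the wall is supported by a canonical real scalar. It says that $e^A$ is convex, so $A'\geq1/z$ and $e^A\geq z$. Finally, we assume that the limit
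\begin{equation}\label{eq:a}
 a=\lim_{z\to\infty}zA'(z)\in[1,\infty]
\end{equation}
exists, and we set $d=3a+1$. A flow to an IR fixed point has $a=1$ and $d=4$. Both models of~\cite{CFI} have $a=\infty$.

To use Eq.~\eqref{eq:tomography} we need three ingredients:
\begin{itemize}
\item the behavior of the shockwave deep in the bulk;
\item the action of $\cP$ on a bulk quantum, and its limit at late times;
\item a conserved tensor whose light-ray integrals reproduce that limit.
\end{itemize}
We obtain them in turn, working throughout in the coordinates of Eq.~\eqref{eq:metric}.

\subsection{Shockwaves}\label{sec:shock}

Adding $e^{-2A}\delta(x^+-x_0^+)\,h(x^\perp,z)\,(dx^+)^2$ to the metric gives an exact solution of the Einstein-scalar equations provided that~\cite{CFI}
\begin{equation}\label{eq:shock}
 \left(\partial_z^2-3A'\partial_z+\partial_\perp^2\right)h=0 .
\end{equation}
Related waves on domain walls were studied in~\cite{Chamblin,Kiritsis}. Let $f(r,z)$, with $r=|x^\perp|$, be the solution that is regular in the IR and tends to $\delta^2(x^\perp)$ at the boundary. This is $2/\pi$ times the profile in~\cite{CFI}. Its Fourier transform $F(k,z)$ is the bounded solution of
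\begin{equation}\label{eq:F}
 F''-3A'F'-k^2F=0,\qquad F(k,0)=1 .
\end{equation}
It is unique. Indeed, the solution $u\simeq z^4/4$ which vanishes at the boundary has $e^{-3A}u'$ increasing, and so is unbounded.

The operator $\partial_z^2-3A'\partial_z$ generates a diffusion with drift $3A'$ toward the boundary. Let $\tau$ be the auxiliary time this diffusion takes to travel from $z$ to $0$. We use three standard facts about one-dimensional diffusions~\cite{ItoMcKean,Karatzas}. The average of $e^{-k^2\tau}$ solves Eq.~\eqref{eq:F}. The mean of $\tau$ is the double integral in Eq.~\eqref{eq:width} below. Lastly, increasing the drift can only shorten the time needed to reach a smaller value of $z$. The first fact gives
\begin{equation}\label{eq:mixture}
 F(k,z)=\mathbb E\big[e^{-k^2\tau}\big],\qquad f(r,z)=\mathbb E\left[\frac{e^{-r^2/4\tau}}{4\pi\tau}\right].
\end{equation}

For a pure power law, $3A'=(d-1)/z$, the solution is $F=\Phi_d(kz)$ with
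\begin{equation}\label{eq:Phi}
 \Phi_d(x)=\frac{2(x/2)^{d/2}}{\Gamma(d/2)}K_{d/2}(x)=\int_0^\infty\frac{du\,u^{d/2-1}}{\Gamma(d/2)}\,e^{-u-x^2/4u}.
\end{equation}
Here $\tau=z^2/4u$, and the profile is
\begin{equation}\label{eq:fd}
 f_d(r,z)=\frac{d}{2\pi}\,\frac{z^d}{(z^2+r^2)^{d/2+1}} .
\end{equation}
A general wall has at least the drift of AdS, so $\tau$ is finite. By Eq.~\eqref{eq:mixture}, every shockwave is therefore positive, decreasing in $r$, and of unit integral over $x^\perp$.

\paragraph{The deep IR.} The property we need for distant calorimeters is
\begin{equation}\label{eq:scalingF}
 \lim_{\lambda\to\infty}F(k/\lambda,\lambda z)=\Phi_d(kz),\qquad d=3a+1,\qquad \Phi_\infty\equiv1 .
\end{equation}
To prove it for finite $d$, choose $2<d_1<d<d_2$. There is a $z_0$ beyond which $3zA'+1$ lies between $d_1$ and $d_2$. For $z>z_0$ the ratio $F(k,z)/F(k,z_0)$ is the average of $e^{-k^2\tau'}$, where $\tau'$ is the time to reach $z_0$. Comparing drifts,
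\begin{equation}\label{eq:sandwich}
 \frac{\Phi_{d_1}(kz)}{\Phi_{d_1}(kz_0)}\leq\frac{F(k,z)}{F(k,z_0)}\leq\frac{\Phi_{d_2}(kz)}{\Phi_{d_2}(kz_0)} .
\end{equation}
Under the rescaling in Eq.~\eqref{eq:scalingF} all three denominators tend to $1$. We then send $d_{1,2}\to d$. If $d=\infty$, the lower bound holds for every $d_1$. The claim then follows from $F\leq1$ and $\Phi_{d_1}(x)\geq1-x^2/(2d_1-4)$. Since $F$ is monotonic in $z$ and the limit is continuous, the convergence is uniform on bounded ranges of $z$.

\paragraph{The width.} The mean square radius of the shockwave is
\begin{equation}\label{eq:width}
 \Sigma(z)\equiv\int d^2x^\perp r^2f(r,z)=4\,\mathbb E[\tau]=4\int_0^zdz_1\,e^{3A(z_1)}\int_{z_1}^\infty dz_2\,e^{-3A(z_2)} .
\end{equation}
Differentiating twice gives $\Sigma''=3A'\Sigma'-4$. The width thus determines the geometry:
\begin{equation}\label{eq:inversion}
 A'(z)=\frac{\Sigma''(z)+4}{3\,\Sigma'(z)} .
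\end{equation}
In AdS, $\Sigma=z^2$ and we recover $A'=1/z$.

\paragraph{The tail.} Let $m_*$ be the bottom of the Kaluza--Klein (KK) graviton spectrum, whether discrete or continuous. Then for every $z>0$,
\begin{equation}\label{eq:tail}
 \limsup_{r\to\infty}\frac{\log f(r,z)}{r}=-m_* .
\end{equation}
For a discrete spectrum this is what a glueball expansion suggests~\cite{Kiritsis}. To prove it in general, note from Eq.~\eqref{eq:mixture} that
\begin{equation}\label{eq:mgf}
 \int d^2x^\perp e^{\beta x^1}f(r,z)=\mathbb E\big[e^{\beta^2\tau}\big].
\end{equation}
The Laplace transform of a positive measure is singular at the real endpoint of its region of convergence~\cite{Widder}. Hence Eq.~\eqref{eq:mgf} converges until $k^2=-\beta^2$ reaches the first singularity of $F$, and diverges beyond it.

To locate that singularity, let $u(s,z)\simeq z^4/4$ be the normalizable solution near the boundary with $k^2=-s$. It is entire in $s$, and $e^{-3A}(u'F-uF')=1$. The KK graviton Green's function at coincident points is therefore
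\begin{equation}
 u(-k^2,z)\,F(k,z)=\int_{m_*^2}^\infty d\rho(s)\,\frac{u(s,z)^2}{s+k^2},
\end{equation}
where $\rho$ is the spectral measure. By Sturm's oscillation theorem, $u(s,z)$ has no zeros at $z>0$ when $s\leq m_*^2$~\cite{Weidmann}. So $F$ is analytic at real $k^2>-m_*^2$ and singular at $k^2=-m_*^2$. Since $f$ decreases with $r$, convergence of Eq.~\eqref{eq:mgf} implies $f\leq Ce^{-\beta r}$ for each $\beta<m_*$. Divergence excludes such a bound for $\beta>m_*$. This proves Eq.~\eqref{eq:tail}.

\subsection{Wavefunction}\label{sec:wave}

The operator $\mathcal O$ creates one quantum of a minimally coupled bulk scalar $\chi$, with bulk mass $M^2\geq0$. Write $\chi=e^{3A/2}\psi$. In the presence of the shockwave its equation of motion is
\begin{equation}
 \left[4\partial_+\partial_--4\delta(x^+-x_0^+)\,h\,\partial_-^2-\partial_\perp^2+H\right]\psi=0,
\end{equation}
where
\begin{equation}\label{eq:H}
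 H=Q^\dagger Q+M^2e^{-2A}=-\partial_z^2+\tfrac94A'^2-\tfrac32A''+M^2e^{-2A},\qquad Q=\partial_z+\tfrac32A' .
\end{equation}
The operator $H$ is the 4D invariant mass squared, $m^2$. On modes proportional to $e^{-ip^+x^-/2}$, with $p^+>0$, we get a Schr\"odinger equation without any approximation:
\begin{equation}\label{eq:schrodinger}
 i\partial_+\Psi=\left[\frac{-\partial_\perp^2+H}{2p^+}+\frac{p^+}{2}\,\delta(x^+-x_0^+)\,h\right]\Psi .
\end{equation}
We have absorbed a factor proportional to $\sqrt{p^+}$, so that the Klein--Gordon norm is $\int dp^+d^2x^\perp dz\,|\Psi|^2=1$.

Crossing the shockwave multiplies $\Psi$ by $e^{-ip^+h/2}$. On the boundary the same deformation inserts $\exp[-\frac i2\int d^2y\,h(y^\perp,0)\,\cP(x_0^+,y^\perp)]$~\cite{HM,Kologlu}. As a check of the normalization, a constant $h$ gives the same translation of $x^-$ on both sides. The bulk phase is unitary on the one-particle space, so no probability is left for other final states at this order in $1/N$. We may thus equate the two as operators. Since $h(\cdot,z)$ is the convolution of $h(\cdot,0)$ with $f$,
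\begin{equation}\label{eq:operator}
 \cP(x^+,y^\perp)=p^+f\big(|y^\perp-x^\perp(x^+)|,\,z(x^+)\big),
\end{equation}
where $x^\perp(x^+)$ and $z(x^+)$ are the Heisenberg position operators of the quantum. It follows that
\begin{equation}\label{eq:master}
 \Big\langle\prod_{i=1}^n\cP(x^+,y_i^\perp)\Big\rangle=\int dp^+d^2x^\perp dz\,\big|\Psi(x^+;p^+,x^\perp,z)\big|^2\prod_{i=1}^np^+f\big(|y_i^\perp-x^\perp|,z\big).
\end{equation}
This holds for any source energy and any null plane after the source. Integrating over one $y_i^\perp$ inserts $p^+$, as momentum conservation requires. For $n=1$ and a single hadron, it is the transverse momentum density known from light-front holography~\cite{Brodsky,Abidin}. The localization of the bulk vertex at the detector's value of $x^+$ also appears in the diagrams of~\cite{RS}.

We now follow the quantum to late times. The transverse motion is free, so $x^\perp(x^+)/x^+\to p^\perp/p^+$. The motion in $z$ depends on $a$.

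Suppose first that $a$ is finite. Then the potential in Eq.~\eqref{eq:H} is absolutely integrable at infinity. This is clear for $A'^2$ and $e^{-2A}$, which are $O(z^{-2})$. It also holds for $A''$, because $A''+A'^2$ is nonnegative and has a finite integral. For such a potential the positive spectrum is purely absolutely continuous, and the wave operators exist and are complete~\cite{Weidmann,ReedSimon}. There are no other states, since $H\geq0$ and the solution $e^{-3A/2}$ of $Q\Psi=0$ is not normalizable. Every state therefore approaches a free outgoing wave with radial momentum $m$, and
\begin{equation}\label{eq:velocity}
 z(x^+)/x^+\to m/p^+ .
\end{equation}
By this we mean that bounded continuous functions of the left side converge on every state.

For $a=\infty$ we only need an upper bound. At fixed $p^+$, the continuity equation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ballistic}
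 \partial_+\langle z^2\rangle=\frac{2}{p^+}\,{\rm Im}\,\langle z\Psi|Q\Psi\rangle\leq\frac2{p^+}\langle z^2\rangle^{1/2}\langle H\rangle^{1/2}.
\end{equation}
Thus $\langle z^2\rangle^{1/2}$ grows at most linearly in $x^+$ on a dense set of states.

\subsection{The celestial sphere}\label{sec:sphere}

A calorimeter at radius $\lambda$ is a calorimeter at unit radius for the rescaled tensor $\lambda^3T^{\mu\nu}(\lambda x)$. The light-ray integral of this tensor is $\lambda^2\cP(\lambda x^+,\lambda y^\perp)$. By Eq.~\eqref{eq:operator}, its transverse Fourier transform is
\begin{equation}
 p^+\,e^{-i\vec k\cdot\vec x^\perp(\lambda x^+)/\lambda}\;F\big(k/\lambda,\,z(\lambda x^+)\big),\qquad x^+>0 .
\end{equation}
The last two factors are bounded by one, so we may take their limits separately and on a dense set of states. For finite $a$, Eqs.~\eqref{eq:scalingF} and~\eqref{eq:velocity} send the last factor to $\Phi_d(kmx^+/p^+)$. For $a=\infty$, Eqs.~\eqref{eq:scalingF} and~\eqref{eq:ballistic} send it to $1$. In position space,
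\begin{equation}\label{eq:Plimit}
 \lim_{\lambda\to\infty}\lambda^2\cP(\lambda x^+,\lambda y^\perp)=p^+f_d\Big(\Big|y^\perp-\frac{x^+p^\perp}{p^+}\Big|,\ \frac{mx^+}{p^+}\Big),
\end{equation}
where $f_\infty$ is a delta function. The right side depends only on the four-momentum operator. The limiting operators for different axes $\hat e$ therefore commute, and we can treat $p$ as a number.

For $4<d<\infty$, consider the following tensor, supported inside the future light cone:
\begin{equation}\label{eq:Theta}
 \Theta^{\mu\nu}(x)=c_d\,\frac{m^d\,(x^2)^{d/2-3}}{(p\cdot x)^{d-1}}\,x^\mu x^\nu,\qquad c_d=\frac{\Gamma\big(\frac{d-1}2\big)}{\pi^{3/2}\,\Gamma\big(\frac d2-2\big)} .
\end{equation}
It is $x^\mu x^\nu$ times a homogeneous function of degree $-5$, so it is conserved away from the origin. We claim that its light-ray integrals are Eq.~\eqref{eq:Plimit}. By homogeneity it suffices to set $x^+=1$. Define $\zeta=m/p^+$ and $B=\zeta^2+|y^\perp-p^\perp/p^+|^2$, and trade $x^-$ for $u=x^2=x^--|y^\perp|^2$. Then $2p\cdot x=p^+(u+B)$, and
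\begin{equation}\begin{split}
 \frac12\int dx^-\,\Theta^{++}&=2^{d-2}c_d\,p^+\zeta^d\int_0^\infty\frac{du\,u^{d/2-3}}{(u+B)^{d-1}}\\
 &=2^{d-2}c_d\,\frac{\Gamma\big(\frac d2-2\big)\Gamma\big(\frac d2+1\big)}{\Gamma(d-1)}\,\frac{p^+\zeta^d}{B^{d/2+1}}=\frac{d}{2\pi}\,\frac{p^+\zeta^d}{B^{d/2+1}} .
\end{split}\end{equation}
The last step is the duplication formula for the gamma function. This agrees with Eqs.~\eqref{eq:fd} and~\eqref{eq:Plimit} for every axis. In particular, $\Theta^{\mu\nu}$ carries total momentum $p^\mu$.

By Section~\ref{sec:calorimeters}, we may compute $\cE(\hat n)$ as the flux of $\Theta^{\mu\nu}$. We insert Eq.~\eqref{eq:Theta} in Eq.~\eqref{eq:defE} and change variables from $t$ to $v=R/t$. The resulting operator is a function of $p$, so its products are immediate. We arrive at our main result:
\begin{equation}\label{eq:main}
 \langle\cE(\hat n_1)\cdots\cE(\hat n_n)\rangle=\int d\nu(p)\prod_{i=1}^n\varepsilon_d(p,\hat n_i),
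\end{equation}
with
\begin{equation}\label{eq:eps}
 \boxed{\ \varepsilon_d(p,\hat n)=c_d\,m^d\int_0^1dv\,\frac{v^2\,(1-v^2)^{d/2-3}}{\big(p^0-v\,\vec p\cdot\hat n\big)^{d-1}},\qquad d=3a+1 .\ }
\end{equation}
No high-energy limit has been taken. The result is rotationally covariant, and conservation of $\Theta^{\mu\nu}$ gives the sum rule $\int d\Omega\,\varepsilon_d=p^0$.

The endpoints provide two checks. As $d\to4$, the weight $c_d(1-v^2)^{d/2-3}$ tends to $\delta(1-v)/4\pi$, and we recover Eq.~\eqref{eq:HM}. This covers flows to a CFT, for which we claim nothing beyond~\cite{HM,RS}. For $d=\infty$, Eq.~\eqref{eq:Plimit} is the light-ray integral of a point particle, so
\begin{equation}\label{eq:epsinf}
 \varepsilon_\infty(p,\hat n)=p^0\,\delta^2\big(\hat n-\vec p/|\vec p\,|\big).
\end{equation}
This had to be the answer for a discrete spectrum, whose hadrons are stable at $N=\infty$. Our derivation shows that it also holds for a gapped continuum, where there are no particles.

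The intermediate cases have a simple interpretation. In the rest frame, the energy in Eq.~\eqref{eq:Theta} is distributed over velocities $\vec v=\vec x/t$ as
\begin{equation}\label{eq:velocitydist}
 \frac{dE}{d^3v}=m\,c_d\,(1-v^2)^{d/2-3},\qquad\langle v^2\rangle=\frac{3}{d-1}=\frac1a .
\end{equation}
The bound $a\geq1$ from the null energy condition is thus the statement that energy does not outrun light. For integer $d$, Eq.~\eqref{eq:velocitydist} is the projection onto three dimensions of a luminal spherical shell in $d-1$ dimensions. This fits the known description of power-law walls as dimensional reductions of AdS$_{d+1}$~\cite{Kanitscheider,Gouteraux}.

\subsection{Calorimeters at finite radius}\label{sec:finite}

Calorimeters at infinity retain only one number from the warp factor. To see the rest we keep $R$ finite. We now specialize to a high-energy source, sending $m\to\infty$ at fixed velocity and then $\ell\to0$. The potential in Eq.~\eqref{eq:H} is then negligible at any fixed $z>0$, as in~\cite{CFI}, and the wave packet follows the null geodesic $x^\mu=\sigma p^\mu$, $z=\sigma m$. Eq.~\eqref{eq:operator} becomes a number:
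\begin{equation}\label{eq:classical}
 \cP(x^+,y^\perp)=p^+f\big(|y^\perp-\sigma p^\perp|,\,\sigma m\big),\qquad\sigma=x^+/p^+>0 .
\end{equation}

This identifies the quantity computed in~\cite{CFI}. For a source at rest,
\begin{equation}
 \langle\cP(x^+,0)\,\cP(x^+,y^\perp)\rangle=m^2f(0,x^+)\,f(|y^\perp|,x^+).
\end{equation}
Setting $x^+=l=1$ and multiplying by $(1+|y^\perp|^2)^3$ reproduces Eq.~\eqref{eq:CFI}. That formula is a light-ray correlator at the finite light-front time $x^+=l$. The values $\zir/l=3$, $10$ and $50$ used in~\cite{CFI} describe the quantum before it has reached the wall.

To obtain true calorimeters we insert Eq.~\eqref{eq:classical} in Eq.~\eqref{eq:tomography}. Since $dx^+=p^+d\sigma$,
\begin{equation}
 \Pi_{\hat e}(\vec k)=(p^0+\hat e\cdot\vec p\,)^2I(\vec k),\qquad I(\vec k)=\int_0^\infty d\sigma\,e^{-i\sigma\vec k\cdot\vec p}\,F(|\vec k|,\sigma m),
\end{equation}
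where $I$ is understood as a distribution in $\vec k$. Hence
\begin{equation}\label{eq:finiteR}
 \vec S(\vec k)=p^0\left[-\frac{i\vec k}{k^2}+\Big(\vec p-\frac{\vec k\,(\vec k\cdot\vec p\,)}{k^2}\Big)I(\vec k)\right].
\end{equation}
This gives $\cE_R(\hat n)$ at every radius and for every warp factor. The $n$-point correlators at fixed $p$ are products of these functions. For $\vec p=0$ the flux is isotropic, as it must be.

Eq.~\eqref{eq:finiteR} simplifies in the collinear region of a boosted source. Take $\vec p$ along $x^3$, and let $\theta$ be the angle between $\hat n$ and $\vec p$. Send $R\to\infty$ and $|\vec p\,|/m\to\infty$, holding $R\theta$ and $z_R=mR/|\vec p\,|$ fixed. The relevant momenta have $k^\perp$ fixed and $k^3\sim1/R$. With $x^3=\sigma|\vec p\,|$,
\begin{equation}
 |\vec p\,|\,I(\vec k)\simeq\int_0^\infty dx^3\,e^{-ik^3x^3}F\big(|k^\perp|,\,z_R\,x^3/R\big),
\end{equation}
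which is of order $R$. Both terms proportional to $\vec k$ in Eq.~\eqref{eq:finiteR} are smaller than $\vec p\,I$ by a factor $1/R$. Transforming back and setting $x^3=R$ gives
\begin{equation}\label{eq:collinear}
 \cE_R(\hat n)\simeq p^0R^2\,f(R\theta,z_R).
\end{equation}

The shockwave profile is therefore the shape of the jet seen by the calorimeter. By Eq.~\eqref{eq:tail} its exponential decay rate in $R\theta$ is $m_*$. The two-point correlator built from Eq.~\eqref{eq:collinear} has mean square opening angle
\begin{equation}\label{eq:opening}
 \langle\theta_{12}^2\rangle=2\,\Sigma(z_R)/R^2 .
\end{equation}
Varying the boost or the radius scans $\Sigma(z)$, and Eq.~\eqref{eq:inversion} then returns the whole warp factor.

\section{Closed forms for specific warp factors}\label{sec:examples}

We apply these formulas first to gapless walls, for which the celestial sphere already shows new behavior, and then to the two gapped models of~\cite{CFI}. In each case $\mu=1/\zir$ is the IR scale.

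\subsection{Gapless continuum}

The warp factor
\begin{equation}
 A(z)=\log z+(a-1)\log\Big(1+\frac{\mu z}{a-1}\Big)
\end{equation}
satisfies the null energy condition and has IR exponent $a$. It interpolates between AdS as $a\to1$ and the linear dilaton as $a\to\infty$. Expanding Eq.~\eqref{eq:eps} for a slow source,
\begin{equation}
 \varepsilon_d=\frac m{4\pi}\left[1+\frac{4\,\Gamma\big(\frac{d+1}2\big)}{\sqrt\pi\,\Gamma\big(\frac d2\big)}\,\frac{\vec p\cdot\hat n}{m}+\cdots\right].
\end{equation}
The dipole coefficient equals $3$ in a CFT and increases strictly with $d$, so calorimeters at infinity do measure $a$. For $a=5/3$ the integral in Eq.~\eqref{eq:eps} is elementary:
\begin{equation}
 \varepsilon_6(p,\hat n)=\frac{m^6\,(4p^0-\vec p\cdot\hat n)}{16\pi\,(p^0)^2\,(p^0-\vec p\cdot\hat n)^4}.
\end{equation}
These distributions do not depend on $m/\mu$. Even an arbitrarily energetic source does not recover the CFT result once the detector is far enough away.

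\subsection{Gapped continuum}

For the linear dilaton, $A=\log z+\mu z$, the graviton potential $\frac94A'^2-\frac32A''$ decreases to $9\mu^2/4$. The gap is $m_*=3\mu/2$, and at infinity the energy flow is Eq.~\eqref{eq:epsinf}. We can follow in closed form how an isotropic flux turns into this delta function.

For constant $A'=\mu$, the bounded solution of Eq.~\eqref{eq:F} is $\exp[-(\sqrt{k^2+m_*^2}-m_*)z]$. The true $A'$ lies between $\mu$ and $\mu+\epsilon$ beyond some $z_0$. Repeating the comparison that led to Eq.~\eqref{eq:sandwich}, we find
\begin{equation}
 \lim_{\lambda\to\infty}F(k/\lambda,\lambda^2z)=e^{-Dk^2z},\qquad D=\frac1{3\mu}.
\end{equation}
The upper bound decays exponentially in $z$, so this limit can be taken inside $I(\vec k)$.

Let $\vec v=\vec p/m$, and take $\mu R\to\infty$ and $v\to0$ with
\begin{equation}
 \kappa=\frac{vR}{2D}=\frac32\,\mu Rv
\end{equation}
fixed. Then $mI=1/(i\vec k\cdot\vec v+Dk^2)$, and the terms of Eq.~\eqref{eq:finiteR} combine into
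\begin{equation}
 \vec S(\vec k)=m\,\frac{\vec v-iD\vec k}{i\vec k\cdot\vec v+Dk^2},\qquad
 \vec S(\vec x)=m\,(\vec v-D\nabla)\,\frac{e^{(\vec v\cdot\vec x-v|\vec x|)/2D}}{4\pi D|\vec x|}.
\end{equation}
This is the flux of a cloud that drifts with velocity $\vec v$ and diffuses with diffusion constant $D$. Its radial component gives
\begin{equation}\label{eq:LDone}
 \cE_R(\hat n)=\frac m{4\pi}\,\big[1+\kappa(1+\cos\theta)\big]\,e^{-\kappa(1-\cos\theta)} .
\end{equation}
The angular factor is the derivative of $(1+\cos\theta)e^{-\kappa(1-\cos\theta)}$ with respect to $\cos\theta$. The total energy is therefore $m$ for every $\kappa$.

The two-point correlator as a function of the opening angle $\theta_{12}$ follows by averaging over the direction $\hat v$. Let $u_1$ and $u_2$ be the components of $\hat v$ along $\hat n_1+\hat n_2$ and $\hat n_1-\hat n_2$, and set $w=2\kappa\cos(\theta_{12}/2)$. The product of the two angular factors is
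\begin{equation}
 e^{-2\kappa+wu_1}\left[\big(1+\kappa+\tfrac12wu_1\big)^2-\big(\kappa^2-\tfrac14w^2\big)u_2^2\right].
\end{equation}
Define $i_0(w)=\sinh w/w$ and $i_1=i_0'$. The averages of $e^{wu_1}$ times $1$, $u_1$, $u_1^2$ and $u_2^2$ are $i_0$, $i_1$, $i_0-2i_1/w$ and $i_1/w$ respectively. Thus
\begin{equation}\label{eq:LDtwo}
 \langle\cE_R\cE_R\rangle=\frac{m^2e^{-2\kappa}}{16\pi^2}\left\{\Big[(1+\kappa)^2+\frac{w^2}4\Big]i_0(w)+\Big[\Big(\kappa+\frac34\Big)w-\frac{\kappa^2}w\Big]i_1(w)\right\}.
\end{equation}
In units of $(m/4\pi)^2$, this is $1+\frac43\kappa^2\cos\theta_{12}$ at small $\kappa$. At large $\kappa$ it becomes a collinear peak, $\kappa\,e^{-\kappa\theta_{12}^2/4}$. Its back-to-back value is $(1+2\kappa+\frac23\kappa^2)e^{-2\kappa}$.

\subsection{Linear confinement}

For $A=\log z+\mu^2z^2/2$, set $\xi=3\mu^2z^2/2$ and $\alpha=k^2/6\mu^2$. Eq.~\eqref{eq:F} becomes Kummer's equation, $\xi\,\partial_\xi^2F-(1+\xi)\,\partial_\xi F-\alpha F=0$. Its bounded solution is the Tricomi function found in~\cite{CFI}, which has the integral representation
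\begin{equation}
 F=\Gamma(\alpha+2)\,U(\alpha,-1,\xi)=\int_0^\infty du\,u\,e^{-u}\,(1+\xi/u)^{-\alpha}.
\end{equation}
Comparing with Eq.~\eqref{eq:mixture}, we read off $\tau=\log(1+\xi/u)/6\mu^2$. In terms of $\eta=e^{-6\mu^2\tau}$, the probability density of $\tau$ is
\begin{equation}
 6\mu^2\xi^2\,\frac{\eta^2\,e^{-\xi\eta/(1-\eta)}}{(1-\eta)^3}=6\mu^2\xi^2\sum_{j=0}^\infty L_j^{(2)}(\xi)\,e^{-m_j^2\tau},\qquad m_j^2=6\mu^2(j+2).
\end{equation}
We used the generating function of the Laguerre polynomials. Such expansions are familiar for soft-wall propagators~\cite{Grigoryan,Mamo}. Performing the average in Eq.~\eqref{eq:mixture} gives the jet shape
\begin{equation}\label{eq:QD}
 f(r,z)=\frac{3\mu^2\xi^2}{\pi}\sum_{j=0}^\infty L_j^{(2)}(\xi)\,K_0(m_jr).
\end{equation}
The sum converges absolutely for $r>0$, because $L_j^{(2)}(\xi)$ grows at most polynomially in $j$. The first term dominates at large $r$, in agreement with Eq.~\eqref{eq:tail} for $m_*=\sqrt{12}\,\mu$.

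\subsection{Results}

Table~\ref{tab:summary} collects the results. The widths follow from Eq.~\eqref{eq:width}, which gives $\Sigma'\simeq4z/(3a-1)$ at large $z$ for finite $a$, and $\Sigma'\simeq4/(3A')$ for the two gapped models. A gapless wall produces a jet of fixed opening angle. The two gapped models give the same energy flow operator at infinity, but their jets narrow at different rates.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline
Wall & $a$ & $\cE(\hat n)$ & $m_*$ & $\Sigma(z\to\infty)$ & $\langle\theta_{12}^2\rangle$\\
\hline
None (AdS) & $1$ & Eq.~\eqref{eq:HM} & $0$ & $z^2$ & $R^0$\\
Gapless continuum & $(1,\infty)$ & Eq.~\eqref{eq:eps} & $0$ & $2z^2/(3a-1)$ & $R^0$\\
Gapped continuum & $\infty$ & Eq.~\eqref{eq:epsinf} & $3\mu/2$ & $4z/3\mu$ & $R^{-1}$\\
Linear confinement & $\infty$ & Eq.~\eqref{eq:epsinf} & $\sqrt{12}\,\mu$ & $4\log(\mu z)/3\mu^2$ & $R^{-2}\log R$\\
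\hline
\end{tabular}
\caption{The energy flow at infinity, the decay rate and width of the shockwave, and the large-$R$ scaling of Eq.~\eqref{eq:opening} at fixed boost.}
\label{tab:summary}
\end{table}

Eq.~\eqref{eq:tail} also fixes the asymptotic decay rates of the curves in~\cite{CFI}. For the gapped continuum with $\mu=1/3$ and $1/10$ they are $0.5$ and $0.15$, close to the fitted values $0.56$ and $0.16$. For linear confinement they are $2/\sqrt3\approx1.15$ and $\sqrt3/5\approx0.35$, well above the fitted values $0.84$ and $0.14$. A fit at finite $r$ is expected to come out low in this case. By Eq.~\eqref{eq:QD}, the fitted function behaves as $r^{11/2}e^{-m_*r}$, so its local decay rate is approximately $m_*-11/(2r)$.

\section{Conclusions}\label{sec:conclusions}

We have computed energy correlators for a general soft wall starting from the definition of a calorimeter. The exact shockwaves of~\cite{CFI} give the light-ray operators on every null plane, and energy conservation converts these into energy flux without any use of conformal symmetry.

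At infinity, all $n$-point correlators are given by Eqs.~\eqref{eq:main} and~\eqref{eq:eps}, and the wall enters only through the exponent $a$. They factorize at fixed momentum, as found in~\cite{RS} for asymptotically AdS flows. For a source at rest and finite $a$ they are flat, while for $a=\infty$ they are collinear contact terms. The back-to-back falloff of Eq.~\eqref{eq:CFI} belongs to a measurement at finite light-front time. The broader conclusion of~\cite{CFI}, that energy correlators distinguish between models of confinement, holds at finite radius in a stronger form: the collinear two-point correlator determines the warp factor.

The calculation has three limitations. First, we take $N\to\infty$ before $R\to\infty$. At finite $N$ the bulk quantum can decay, and our formulas apply at distances short compared with its decay length. They do not describe the end products of a hadronic cascade. Second, for $a>1$ the curvature grows at large $z$, so in a string embedding the two-derivative description holds only up to some depth. Third, the finite-radius calorimeter results require a high-energy source, although Eqs.~\eqref{eq:master} and~\eqref{eq:main} do not.

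The shockwave acts separately on each free quantum, so on a state of several quanta $\cE(\hat n)$ is the sum of their $\varepsilon_d(p,\hat n)$. This is the detector one would need in order to extend the $1/N$ calculations of~\cite{RS} to soft walls. It would be interesting to learn how the spread of velocities in Eq.~\eqref{eq:velocitydist} changes the small-angle scaling that appears at that order.

\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M. Maldacena, ``The large N limit of superconformal field theories and supergravity,'' Adv. Theor. Math. Phys. {\bf 2} (1998) 231, arXiv:hep-th/9711200.

\bibitem{Erlich} J.~Erlich, E.~Katz, D.~T. Son and M.~A. Stephanov, ``QCD and a holographic model of hadrons,'' Phys. Rev. Lett. {\bf 95} (2005) 261602, arXiv:hep-ph/0501128.

\bibitem{Karch} A.~Karch, E.~Katz, D.~T. Son and M.~A. Stephanov, ``Linear confinement and AdS/QCD,'' Phys. Rev. D {\bf 74} (2006) 015005, arXiv:hep-ph/0602229.

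\bibitem{Cabrer} J.~A. Cabrer, G.~von Gersdorff and M.~Quir\'os, ``Soft-wall stabilization,'' New J. Phys. {\bf 12} (2010) 075012, arXiv:0907.5361.

\bibitem{Basham} C.~L. Basham, L.~S. Brown, S.~D. Ellis and S.~T. Love, ``Energy correlations in electron-positron annihilation: Testing QCD,'' Phys. Rev. Lett. {\bf 41} (1978) 1585.

\bibitem{Komiske} P.~T. Komiske, I.~Moult, J.~Thaler and H.~X. Zhu, ``Analyzing N-point energy correlators inside jets with CMS open data,'' Phys. Rev. Lett. {\bf 130} (2023) 051901, arXiv:2201.07800.

\bibitem{HM} D.~M. Hofman and J.~Maldacena, ``Conformal collider physics: Energy and charge correlations,'' JHEP {\bf 05} (2008) 012, arXiv:0803.1467.

\bibitem{CI} C.~Cs\'aki and A.~Ismail, ``Holographic energy correlators for confining theories,'' JHEP {\bf 11} (2024) 140, arXiv:2403.12123.

\bibitem{CFI} C.~Cs\'aki, S.~Ferrante and A.~Ismail, ``Holographic energy correlators for soft walls,'' arXiv:2412.02738.

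\bibitem{CIK} C.~Cs\'aki, A.~Ismail and L.~Kiriliuk, ``Asymptotic freedom for holographic energy correlators,'' arXiv:2511.03778.

\bibitem{RS} L.~Ricci and R.~Sundrum, ``Energy correlators in warped geometries,'' arXiv:2601.10674.

\bibitem{Chamblin} A.~Chamblin and G.~W. Gibbons, ``Nonlinear supergravity on a brane without compactification,'' Phys. Rev. Lett. {\bf 84} (2000) 1090, arXiv:hep-th/9909130.

\bibitem{Kiritsis} E.~Kiritsis and A.~Taliotis, ``Multiplicities from black-hole formation in heavy-ion collisions,'' arXiv:1111.1931.

\bibitem{ItoMcKean} K.~It\^o and H.~P. McKean, {\em Diffusion Processes and their Sample Paths}, Springer (1965), Chapter 4.

\bibitem{Karatzas} I.~Karatzas and S.~E. Shreve, {\em Brownian Motion and Stochastic Calculus}, 2nd ed., Springer (1991), Chapter 5.

\bibitem{Widder} D.~V. Widder, {\em The Laplace Transform}, Princeton University Press (1941), Chapter II.

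\bibitem{Weidmann} J.~Weidmann, {\em Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer (1987).

\bibitem{Kologlu} M.~Kolo\u{g}lu, P.~Kravchuk, D.~Simmons-Duffin and A.~Zhiboedov, ``Shocks, superconvergence, and a stringy equivalence principle,'' arXiv:1904.05905.

\bibitem{Brodsky} S.~J. Brodsky and G.~F. de T\'eramond, ``Light-front dynamics and AdS/QCD correspondence: Gravitational form factors of composite hadrons,'' arXiv:0804.0452.

\bibitem{Abidin} Z.~Abidin and C.~E. Carlson, ``Hadronic momentum densities in the transverse plane,'' arXiv:0808.3097.

\bibitem{ReedSimon} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press (1979).

\bibitem{Kanitscheider} I.~Kanitscheider and K.~Skenderis, ``Universal hydrodynamics of non-conformal branes,'' arXiv:0901.1487.

\bibitem{Gouteraux} B.~Gout\'eraux and E.~Kiritsis, ``Generalized holographic quantum criticality at finite density,'' arXiv:1107.2116.

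\bibitem{Grigoryan} H.~R. Grigoryan and A.~V. Radyushkin, ``Structure of vector mesons in holographic model with linear confinement,'' arXiv:0706.1543.

\bibitem{Mamo} K.~A. Mamo and I.~Zahed, ``Diffractive photoproduction of $J/\psi$ and $\Upsilon$ using holographic QCD: Gravitational form factors and GPD of gluons in the proton,'' arXiv:1910.04707.

\end{thebibliography}
\end{document}
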